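\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\im}{\mathrm{i}}

\begin{document}

\title{A Short Derivation of the Time Dependent\\
Two Dimensional Focusing NLS Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
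\maketitle

\begin{abstract}
We give a short proof of the theorem of Jeblick and Pickl on $N$ bosons in
the plane with pair potential $N^{-1+2\beta}W(N^\beta x)$, where $\beta>0$
and $W$ has no sign. If the Hamiltonian is stable of the second kind, then
condensation persists and the condensate obeys the cubic nonlinear
Schr\"odinger equation, in trace norm and, for data with the right energy,
in Sobolev trace norm. We follow the expectation of the logarithm of the
number of particles outside the condensate. A single estimate bounds its
time derivative in terms of the kinetic energy per particle. The proof needs
no Gr\"onwall argument, and the original hypothesis on the variance of the
energy can be dropped. When that hypothesis is made, the same estimate gives
a power rate of convergence.
\end{abstract}

\tableofcontents

\section{Introduction}

A Bose gas which is prepared as a condensate is expected to remain one, with
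a condensate wave function that solves a nonlinear Schr\"odinger (NLS)
equation. For a dilute two dimensional gas whose interaction may be
attractive, Jeblick and Pickl \cite{JP} proved this under a stability
assumption. We prove their theorem by a shorter argument which uses fewer
hypotheses.

The state of the gas is a normalized vector $\Psi_t$ in $L^2_s(\R^{2N})$,
the space of square integrable functions that are symmetric in
$x_1,\dots,x_N\in\R^2$. It evolves according to
\begin{equation}\label{schroe}
\im\partial_t\Psi_t=H_t\Psi_t,\qquad
H_t=\sum_{j=1}^N\big(-\Delta_j+A_t(x_j)\big)+\sum_{i<j}W_\beta(x_i-x_j),
\end{equation}
where $W_\beta(x)=N^{-1+2\beta}W(N^\beta x)$ and $A_t$ is an external
potential. We write
$\gamma^{(1)}_\Psi=\Tr_{2,\dots,N}|\Psi\rangle\langle\Psi|$ for the reduced
density matrix and set $a=\int W$. The aim is to show that
$\gamma^{(1)}_{\Psi_t}\to|\phi_t\rangle\langle\phi_t|$ as $N\to\infty$,
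provided this holds at $t=0$, where
\begin{equation}\label{nls}
\im\partial_t\phi_t=\big(-\Delta+A_t+a|\phi_t|^2\big)\phi_t,
\qquad\|\phi_0\|=1 .
\end{equation}
The equation is focusing if $a<0$.

An attractive gas can collapse. As in \cite{JP}, this is excluded by assuming
stability of the second kind, that is $H_t\ge-CN$, with some kinetic and
external energy to spare. For trapped gases, suppose that the integral of the
negative part of $W$ is below the critical Gagliardo--Nirenberg constant.
Stability was then proved for a restricted range of $\beta$ in
\cite{LNR,NR}, and for all $\beta>0$ by Junge and Visconti \cite{JV}.

Let $\cN$ count the particles which are not in the state $\phi_t$. The proof
in \cite{JP} is a Gr\"onwall estimate for $\langle\cN\rangle/N$. The time
derivative of this quantity involves the product of $\cN$ and the kinetic
energy. Stability controls the expectation of the kinetic energy, but not
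that of the product. For this reason \cite{JP} assumes that the variance of
the energy is small and propagates this property. The interaction terms are
then estimated one by one, by comparison with smeared potentials.

Our proof rests on two observations. First, the factor $\cN$ disappears if
one differentiates $\langle\ln(1+\cN/(\sigma N))\rangle$ instead, with a
small parameter $\sigma$. This quantity therefore stays bounded, which is
enough for condensation. Second, all interaction terms can be estimated at
once. Particles leave the condensate under the influence of one field, the
difference between the true potential and the mean field potential. We
measure this field in a negative Sobolev norm with length scale
$\sqrt{\cN/N+\sigma}$. On an eigenspace of $\cN$, the expected square of this
norm is an elementary two particle computation.

For the convergence in Sobolev trace norm we cut $\Psi_t$ into two pieces
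according to the value of $\cN$. On the piece with few excited particles the
interaction energy is that of the condensate. The other piece has small norm,
and stability keeps it from lowering the energy.

The two dimensional NLS equation was derived for repulsive interactions in
\cite{KSS,JLP}, and for attractive ones first by Chen and Holmer \cite{CH}.
The closest work to ours is \cite{JP}. A second line of work approximates
$\Psi_t$ in norm, by comparing it with truncated dynamics and with the
Bogoliubov dynamics. Nam and Napi\'orkowski \cite{NN} treat $\beta<1$.
Bo{\ss}mann, Dietze and Nam \cite{BDN} treat $\beta<3/2$ without stability.
Reichmann \cite{R} uses \cite{JV} to reach all $\beta>0$ and some exponential
scalings. We do not obtain a norm approximation. On the other hand, these
three papers assume that the excited particles initially have total kinetic
energy of order one, so they do not contain the theorem of \cite{JP}.

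Several ideas used below come from elsewhere. Counting excited particles with
a weight is Pickl's method \cite{P1,P2,KP}. The logarithmic weight is modelled
on the functional of Crippa and De Lellis \cite{CD} for flows of Sobolev
vector fields. Measuring a density fluctuation in a negative Sobolev norm is
familiar from the modulated energy method \cite{S}, and the logarithmically
divergent $H^{-1}$ norm of the potential already appears in \cite{JLP,JP}.
Localization in $\cN$ is a standard tool \cite{LNSS,NN}, and so is the use of
the energy to pass to the Sobolev trace norm \cite{AH,MPP,JP}. The appendix
uses the variance argument of \cite{LP,JP}. To our knowledge, the use of the
logarithmic weight in this problem and Lemma~\ref{main} are new. Apart from
textbook facts, the proofs are self-contained.

\section{Main result}

We fix an arbitrary $T>0$ and consider times $t\in[0,T]$. Constants $C$ may
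change from line to line and may depend on $T$, but not on $N$ or $t$. Norms
without an index are $L^2$ norms. We make the following assumptions.

\begin{itemize}
\item[(H1)] $\beta>0$, and $W\in L^\infty(\R^2)$ is real, even and compactly
supported. There are $0<\epsilon,\mu<1$ such that
\[
\sum_{j=1}^N\big(-(1-\epsilon)\Delta_j+(1-\mu)A_t(x_j)\big)
+\sum_{i<j}W_\beta(x_i-x_j)\ge-CN .
\]
\item[(H2)] $A_t=A_0+\int_0^t\dot A_s\,ds$ is real,
$A_0\in L^2_{\rm loc}(\R^2)$ is bounded below, and
$\|\dot A_t\|_\infty\le C$.
\item[(H3)] $\phi\in C([0,T];L^2)$ solves \eqref{nls} in Duhamel form, and
$\|\nabla\phi_t\|+\|\phi_t\|_\infty+\|\nabla\phi_t\|_\infty\le C$.
\item[(H4)] $\Psi_0\in L^2_s(\R^{2N})\cap\mathcal D(H_0)$ is normalized, and
$\langle\Psi_0,H_0\Psi_0\rangle\le CN$.
\end{itemize}

\begin{remark}
Assumptions (H1), (H2), (H3), (H4) follow from (A1), (A2), (A4), (A5) of
\cite{JP}, respectively, and from the domain condition on $\Psi_0$ made
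there. For (H3), note that (A4) requires $\phi_t\in H^4(\R^2)$, which embeds
in $W^{1,\infty}$. As in the proofs of \cite{JP}, the norms of time dependent
data are understood to be bounded on compact time intervals. We make no
counterpart of (A3) in \cite{JP}, which requires that, for some $\delta>0$,
\begin{equation}\label{var}
\Var(\Psi_0):=N^{-2}\big\|\big(H_0-\langle\Psi_0,H_0\Psi_0\rangle\big)
\Psi_0\big\|^2\le CN^{-\delta}.
\end{equation}
\end{remark}

The NLS energy is
$\cE_t(\phi)=\langle\phi,(-\Delta+A_t)\phi\rangle+\frac a2\|\phi\|_4^4$. Our
small parameter is
\begin{equation}\label{sigma}
\sigma=\Tr\big|\gamma^{(1)}_{\Psi_0}-|\phi_0\rangle\langle\phi_0|\big|
+N^{-2\beta}+\Big(\frac{\ln N}{N}\Big)^{1/2}.
\end{equation}

\begin{theorem}\label{theo}
Assume (H1)--(H4) and
$\Tr|\gamma^{(1)}_{\Psi_0}-|\phi_0\rangle\langle\phi_0||\to0$, so that
$\sigma\to0$ as $N\to\infty$. Let $\Psi_t$ solve \eqref{schroe}.
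\begin{enumerate}
\item (Convergence in trace norm) For large $N$,
\[
\sup_{t\in[0,T]}\Tr\big|\gamma^{(1)}_{\Psi_t}
-|\phi_t\rangle\langle\phi_t|\big|
\le\frac{C}{\sqrt{\ln(1/\sigma)}}\longrightarrow0 .
\]
\item (Convergence in Sobolev trace norm) Assume in addition that
$\sigma\le CN^{-\delta}$ for some $\delta>0$, that
$N^{-1}\langle\Psi_0,H_0\Psi_0\rangle\to\cE_0(\phi_0)$, and that
$\|(-\Delta+A_t)\phi_t\|\le C$. Then
\[
\lim_{N\to\infty}\ \sup_{t\in[0,T]}\Tr\Big|\sqrt{1-\Delta}\,
\big(\gamma^{(1)}_{\Psi_t}-|\phi_t\rangle\langle\phi_t|\big)
\sqrt{1-\Delta}\,\Big|=0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem~\ref{theo} contains both parts of the main theorem of
\cite{JP}. There the initial trace distance is assumed to decay like a power
of $N$, which gives $\sigma\le CN^{-\delta}$. The convergence of the energy
follows from their assumption (A5)$'$. Finally, their part (b) assumes
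$A_t\in L^p$ for some $p\in(2,\infty]$. Together with $\phi_t\in H^4$, this
gives $\|(-\Delta+A_t)\phi_t\|\le C$ by H\"older's inequality. Our part (b)
also allows trapping potentials.
\item The variance condition \eqref{var} is verified in \cite{JP} for product
states with $\beta<1$. In contrast, $\Psi_0=\phi_0^{\otimes N}$ with
$\phi_0\in\mathcal D(-\Delta+A_0)$ meets all our conditions on $\Psi_0$ for
every $\beta>0$.
\item The rate in part (a) is only logarithmic, whereas the proof in
\cite{JP} gives a power of $N$ under \eqref{var}. In the appendix we recover
a power rate under the same condition. The appendix is not used in the proof
of Theorem~\ref{theo}.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{theo} (a)}

\begin{notation}
We take $N$ so large that $N\ge3$ and $\sigma<1$, and we often omit the index
$t$. For a one particle operator $S$, we write $S_j$ for its action on the
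variable $x_j$. We set $\rho=|\phi|^2$ and $w=(N-1)W_\beta$.
\end{notation}

By scaling, $\|w\|_s\le CN^{2\beta(1-1/s)}$ for $1\le s\le\infty$. Moreover
$\int w=(1-1/N)a$, the support of $w$ lies in $\{|y|\le CN^{-\beta}\}$, and
$\|\rho(\cdot-y)-\rho\|\le|y|\,\|\nabla\rho\|$. Hence
\begin{equation}\label{rest}
\|w*\rho-a\rho\|\le C(N^{-\beta}+N^{-1}).
\end{equation}

\begin{definition}
Let $p=|\phi\rangle\langle\phi|$, $q=1-p$ and $\cN=\sum_{j=1}^Nq_j$. For
$0\le k\le N$, let $\cH_k$ be the space of symmetric functions $\Phi$ with
$\cN\Phi=k\Phi$. The component of a symmetric function $\Psi$ in $\cH_k$ is
denoted by $\Psi^{(k)}$. We also set
\[
\|\Phi\|_*^2=\|\Phi\|^2+\|\nabla_1q_1\Phi\|^2 .
\]
\end{definition}

For $f\in L^1(\R^2)$ we have $p_1f(x_1-x_2)p_1=(f*\rho)(x_2)\,p_1$ if $f$ is
even. Thus, for such $f$ and $j=1,2$,
\begin{equation}\label{pbound}
\big\||f(x_1-x_2)|^{1/2}p_j\big\|_{\rm op}^2\le C\|f\|_1 .
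\end{equation}

Let $\Phi\in\cH_k$ and let $S$ be a one particle operator. The function
$S_1q_1\Phi$ is symmetric in $x_2,\dots,x_N$, and $\sum_{j\ge2}q_j$ acts on it
as multiplication by $k-1$. Therefore
\begin{equation}\label{count}
\|q_1\Phi\|^2=\frac kN\|\Phi\|^2,\qquad
\|q_2S_1q_1\Phi\|^2=\frac{k-1}{N-1}\|S_1q_1\Phi\|^2
\le\frac kN\|S_1q_1\Phi\|^2 .
\end{equation}
For the same reason the functions $S_1q_1\Psi^{(k)}$, $0\le k\le N$, are
mutually orthogonal, and so are the functions $q_2S_1q_1\Psi^{(k)}$. In
particular,
\begin{equation}\label{sum}
\sum_k\|\Psi^{(k)}\|_*^2=\|\Psi\|_*^2 .
\end{equation}

The following standard lemma reduces both parts of the theorem to bounds on
$q_1\Psi$.

\begin{lemma}\label{equiv}
Let $\Psi$ be symmetric and normalized, and let $S=1$ or $S=\sqrt{1-\Delta}$.
Then $\|q_1\Psi\|^2\le\Tr|\gamma^{(1)}_\Psi-p|$, and
\[
\Tr\big|S(\gamma^{(1)}_\Psi-p)S\big|
\le\big(\|S_1\Psi\|+\|S\phi\|\big)\|S_1q_1\Psi\|+\|S\phi\|^2\|q_1\Psi\|^2 .
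\]
\end{lemma}

\begin{proof}
The first claim follows from $\|q_1\Psi\|^2=\Tr q(\gamma^{(1)}_\Psi-p)$. For
the second, put $u=S_1\Psi$ and $v=S_1p_1\Psi$. The partial traces of
$|u\rangle\langle u|$ and $|v\rangle\langle v|$ are $S\gamma^{(1)}_\Psi S$ and
$(1-\|q_1\Psi\|^2)SpS$. The partial trace does not increase the trace norm,
and
$\Tr\big||u\rangle\langle u|-|v\rangle\langle v|\big|\le(\|u\|+\|v\|)\|u-v\|$.
\end{proof}

\begin{definition}
The logarithmic counting functional is
\[
L(t)=\Big\langle\Psi_t,\ln\Big(1+\frac{\cN}{\sigma N}\Big)\Psi_t\Big\rangle .
\]
The fluctuation field is the function of $x\in\R^2$ given by
\[
F(x)=\sum_{j=2}^NW_\beta(x-x_j)-a\rho(x).
\]
It depends on $x_2,\dots,x_N$ as parameters.
\end{definition}

Each summand of $F(x_1)$ involves $x_1$ and at most one other variable. Hence
$q_1F(x_1)p_1$ raises $\cN$ by $0$, $1$ or $2$, and its adjoint
$p_1F(x_1)q_1$ does not raise $\cN$.

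\begin{lemma}\label{deriv}
For every function $f:\{0,\dots,N\}\to\R$,
\[
\frac{d}{dt}\langle\Psi,f(\cN)\Psi\rangle
=2N\sum_{k<l\le k+2}\frac{f(l)-f(k)}{l-k}\,
\Im\big\langle\Psi^{(l)},q_1F(x_1)p_1\Psi^{(k)}\big\rangle .
\]
\end{lemma}

\begin{proof}
Let $V=\sum_{i<j}W_\beta(x_i-x_j)-a\sum_j\rho(x_j)$. Since $f(\cN)$ is a
polynomial in the $q_j$, equations \eqref{schroe} and \eqref{nls} give
\[
\frac{d}{dt}\langle\Psi,f(\cN)\Psi\rangle
=\im\langle\Psi,[V,f(\cN)]\Psi\rangle
=2\sum_{k<l}\big(f(l)-f(k)\big)\Im\langle\Psi^{(l)},V\Psi^{(k)}\rangle .
\]
No domain question arises here, because in the interaction picture with
respect to $-\Delta+A_0$ both equations have bounded generators. Now
$V-F(x_1)$ does not depend on $x_1$, so
$[q_1,V]=q_1F(x_1)p_1-p_1F(x_1)q_1$. For $l>k$, symmetry then gives
\[
(l-k)\langle\Psi^{(l)},V\Psi^{(k)}\rangle
=\langle\Psi^{(l)},[\cN,V]\Psi^{(k)}\rangle
=N\langle\Psi^{(l)},q_1F(x_1)p_1\Psi^{(k)}\rangle ,
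\]
and this vanishes for $l>k+2$.
\end{proof}

The next lemma is the main estimate of the paper. It does not use stability,
and it is proved in Section~\ref{secmain}.

\begin{lemma}\label{main}
Let $k\le l$, $\Phi\in\cH_k$ and $\Omega\in\cH_l$. Then, with $C$ independent
of $k$ and $l$,
\[
\big|\langle\Omega,q_1F(x_1)p_1\Phi\rangle\big|
\le C\Big(\frac lN+\sigma\Big)\|\Omega\|_*\|\Phi\|_* .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{theo} (a)]
Take $f(k)=\ln(1+k/(\sigma N))$. For $k<l\le k+2$, concavity and
$\sigma\ge1/N$ give
\[
0\le N\,\frac{f(l)-f(k)}{l-k}\le\frac1{k/N+\sigma}\le\frac3{l/N+\sigma}.
\]
This cancels the prefactor in Lemma~\ref{main}. By Lemma~\ref{deriv},
\eqref{sum} and the energy bound of Lemma~\ref{energy} below,
\[
|\dot L(t)|\le C\sum_{k<l\le k+2}\|\Psi_t^{(l)}\|_*\|\Psi_t^{(k)}\|_*
\le C\|\Psi_t\|_*^2\le C .
\]
Also $L(0)\le\|q_1\Psi_0\|^2/\sigma\le1$, by $\ln(1+x)\le x$ and
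Lemma~\ref{equiv}. Hence
\begin{equation}\label{Lbound}
L(t)\le C\qquad\text{for }t\in[0,T].
\end{equation}
Concavity also gives $f(k)\ge\frac kN f(N)$. Therefore
\[
\|q_1\Psi_t\|^2=\frac1N\langle\Psi_t,\cN\Psi_t\rangle
\le\frac{L(t)}{\ln(1+1/\sigma)}\le\frac{C}{\ln(1/\sigma)} .
\]
Lemma~\ref{equiv} with $S=1$ finishes the proof.
\end{proof}

\subsection{Energy estimates}

Choose a constant $c$ with $A_t+c\ge1$ on $[0,T]$, and put
\[
h=-\Delta+A_t+c\ \ge\ 1-\Delta .
\]
With $\theta=\min(\epsilon,\mu)$, assumption (H1) implies
\begin{equation}\label{stab}
H_t\ge\theta\sum_{j=1}^Nh_j-CN .
\end{equation}
Let $U_t$ be the propagator of \eqref{schroe}. The operator $H_t-H_0$ is
bounded and Lipschitz in $t$. So $U_t$ preserves $\mathcal D(H_0)$, and we
have the usual identity
\begin{equation}\label{law}
U_t^*H_t\Psi_t=H_0\Psi_0+\int_0^tU_s^*\sum_{j=1}^N\dot A_s(x_j)\Psi_s\,ds .
\end{equation}

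\begin{lemma}\label{energy}
We have $\langle\Psi_t,h_1\Psi_t\rangle\le C$ and $\|\Psi_t\|_*\le C$.
\end{lemma}

\begin{proof}
Pairing \eqref{law} with $\Psi_0$ gives
$\langle\Psi_t,H_t\Psi_t\rangle\le CN$, by (H2) and (H4). The first bound now
follows from \eqref{stab} and symmetry. The second follows from the first,
since $\|\nabla_1q_1\Psi_t\|\le\|\nabla_1\Psi_t\|+\|\nabla\phi_t\|$.
\end{proof}

\subsection{Proof of Lemma \ref{main}}\label{secmain}

Set $\lambda=l/N+\sigma$, so that $\sigma\le\lambda\le2$ and
$k/N\le\lambda$. Let $R=(1-\lambda\Delta)^{-1}$ on $L^2(\R^2)$, and define
\[
D(x_2,\dots,x_N)=\|R^{1/2}F\|_{L^2(\R^2)} .
\]

\emph{Step 1: Duality.} For $u\in H^1(\R^2)$, assumption (H3) gives
\[
\Big|\int\bar u\,F\phi\Big|\le D\,\|R^{-1/2}(\bar\phi u)\|
\le CD\,\big(\|u\|^2+\lambda\|\nabla u\|^2\big)^{1/2}.
\]
Write $p_1\Phi=\phi(x_1)\chi(x_2,\dots,x_N)$. Apply the last inequality to
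$u=(q_1\Omega)(\cdot,x_2,\dots,x_N)$, and use the Cauchy--Schwarz inequality
in the remaining variables. Since $D$ commutes with $p_1$, we have
$\|D\chi\|=\|p_1D\Phi\|\le\|D\Phi\|$. Since also
$\|q_1\Omega\|^2\le\lambda\|\Omega\|^2$ by \eqref{count}, we obtain
\[
\big|\langle\Omega,q_1F(x_1)p_1\Phi\rangle\big|
\le C\sqrt\lambda\,\|\Omega\|_*\|D\Phi\| .
\]
It remains to prove that
\begin{equation}\label{goal}
\|D\Phi\|^2\le C\lambda\|\Phi\|_*^2 .
\end{equation}

\emph{Step 2: Reduction to two particles.} With $g_y=w(\cdot-y)-w*\rho$ we
have
\[
F=\frac1{N-1}\sum_{j=2}^Ng_{x_j}+(w*\rho-a\rho).
\]
By \eqref{rest}, the squared $L^2$ norm of the last term is at most
$C\sigma\le C\lambda$. Put $K(y,z)=\langle g_y,Rg_z\rangle$. Expanding the
square and using $R\le1$ and the symmetry of $\Phi$, we get
\begin{equation}\label{expand}
\|D\Phi\|^2\le C\lambda\|\Phi\|^2+\frac{2\|K\|_\infty}{N-1}\|\Phi\|^2
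+2\big|\langle\Phi,K(x_1,x_2)\Phi\rangle\big| .
\end{equation}
In terms of the real even function $\Gamma=w*Rw$,
\[
K(y,z)=\Gamma(y-z)-(\Gamma*\rho)(y)-(\Gamma*\rho)(z)
+\langle\rho,\Gamma*\rho\rangle .
\]
The operator $R$ is convolution with $\lambda^{-1}G(\cdot/\sqrt\lambda)$,
where $G\in L^1(\R^2)\cap L^2(\R^2)$ is the Green function of $1-\Delta$.
Young's inequality therefore gives
\begin{equation}\label{Gamma}
\|\Gamma\|_1\le C,\qquad\|\Gamma\|_2\le C\lambda^{-1/2},\qquad
|K(y,z)|\le|\Gamma(y-z)|+C .
\end{equation}
Using $|\hat w|\le C$ for $|\xi|\le N^\beta$, and $\|\hat w\|\le CN^\beta$
for the other frequencies, we also find
\[
\|\Gamma\|_\infty\le C\int\frac{|\hat w(\xi)|^2}{1+\lambda|\xi|^2}\,d\xi
\le\frac C\lambda\int\frac{|\hat w(\xi)|^2}{1+|\xi|^2}\,d\xi
\le\frac{C\ln N}{\lambda}.
\]
Since $\ln N/N\le\sigma^2\le\lambda^2$, the second term in \eqref{expand} is
at most $C\lambda\|\Phi\|^2$.

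\emph{Step 3: The two particle term.} Write $K=K(x_1,x_2)$, and insert
$(p_1+q_1)(p_2+q_2)$ on both sides of $K$. Two facts remove most of the
resulting terms.
\begin{itemize}
\item We have $\int g_y\,\rho(y)\,dy=0$, and hence $p_1Kp_1=p_2Kp_2=0$.
\item We have $\Phi\in\cH_k$, and $K$ commutes with $\sum_{j\ge3}q_j$. Hence a
term vanishes unless it has the same number of factors $q$ on both sides.
\end{itemize}
What remains is
\[
\langle\Phi,K\Phi\rangle=2\Re\langle p_1q_2\Phi,Kq_1p_2\Phi\rangle
+\langle q_1q_2\Phi,Kq_1q_2\Phi\rangle .
\]
By \eqref{pbound} and \eqref{Gamma}, the first term is bounded in modulus by
$C\|q_1\Phi\|^2\le C\lambda\|\Phi\|^2$. For the second term put
$\Theta=q_1q_2\Phi$. By \eqref{count},
\[
\|\Theta\|\le\lambda\|\Phi\|,\qquad
\|\nabla_1\Theta\|\le\sqrt\lambda\,\|\Phi\|_* .
\]
We apply H\"older's inequality and Ladyzhenskaya's inequality
$\|u\|_4^2\le C\|u\|\|\nabla u\|$ in the variable $x_1$, and then the
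Cauchy--Schwarz inequality in the other variables. This gives
\[
|\langle\Theta,K\Theta\rangle|
\le C\|\Theta\|^2+C\|\Gamma\|_2\|\Theta\|\|\nabla_1\Theta\|
\le C\big(\lambda^2+\lambda^{-1/2}\cdot\lambda\cdot\lambda^{1/2}\big)
\|\Phi\|_*^2\le C\lambda\|\Phi\|_*^2 .
\]
This proves \eqref{goal}, and hence the lemma. \qed

\section{Proof of Theorem \ref{theo} (b)}

In this section $o(1)$ denotes a quantity which tends to zero as
$N\to\infty$, uniformly in $t\in[0,T]$. We write $w_{12}=w(x_1-x_2)$. Since
$h\ge1-\Delta$, Lemmas~\ref{equiv} and~\ref{energy} show that it suffices to
prove
\[
E:=\|h_1^{1/2}q_1\Psi\|^2=o(1).
\]

\emph{The total energy.} Since $\|h\phi_t\|\le C$, the NLS energy satisfies
$\frac d{dt}\cE_t(\phi_t)=\langle\phi_t,\dot A_t\phi_t\rangle$. By
\eqref{law}, the difference
$N^{-1}\langle\Psi_t,H_t\Psi_t\rangle-\cE_t(\phi_t)$ therefore has derivative
$\Tr\dot A_t(\gamma^{(1)}_{\Psi_t}-p)$, which is $o(1)$ by part (a). The
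difference is $o(1)$ at $t=0$, so
\begin{equation}\label{total}
\langle\Psi,h_1\Psi\rangle+\tfrac12\langle\Psi,w_{12}\Psi\rangle
=\langle\phi,h\phi\rangle+\tfrac a2\|\rho\|^2+o(1).
\end{equation}
Let $M=\lfloor\sqrt\sigma N\rfloor$ and put
\[
\Psi^<=\sum_{k\le M}\Psi^{(k)},\qquad\Psi^>=\sum_{k>M}\Psi^{(k)},\qquad
\Psi'=\Psi^{(M+1)}+\Psi^{(M+2)} ,
\]
with $\Psi^{(k)}=0$ for $k>N$. By \eqref{Lbound},
$\|\Psi^>\|^2\le C/\ln(1+\sigma^{-1/2})=o(1)$.

\emph{The one particle energy.} Since $\|h_1p_1\|_{\rm op}\le C$, we have for
$\|\Phi\|\le1$
\[
\langle\Phi,h_1\Phi\rangle=\langle\phi,h\phi\rangle\|p_1\Phi\|^2
+\|h_1^{1/2}q_1\Phi\|^2+O(\|q_1\Phi\|).
\]
We apply this to $\Psi$ and to $\Psi^>$. The orthogonality noted after
\eqref{count} gives $\|h_1^{1/2}q_1\Psi^>\|^2\le E$, and so
\begin{equation}\label{one}
\langle\Psi,h_1\Psi\rangle=\langle\phi,h\phi\rangle+E+o(1),\qquad
\langle\Psi^>,h_1\Psi^>\rangle\le E+o(1).
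\end{equation}

\emph{The interaction energy.} The operator $w_{12}$ changes $\cN$ by at most
two, so
\begin{equation}\label{split}
\langle\Psi,w_{12}\Psi\rangle=\langle\Psi^>,w_{12}\Psi^>\rangle
+\Re\langle\Psi^<,w_{12}(\Psi^<+2\Psi')\rangle .
\end{equation}
For the first term we use stability. By \eqref{stab} and \eqref{one},
\begin{equation}\label{high}
\tfrac12\langle\Psi^>,w_{12}\Psi^>\rangle
\ge-(1-\theta)\langle\Psi^>,h_1\Psi^>\rangle-C\|\Psi^>\|^2
\ge-(1-\theta)E-o(1).
\end{equation}
For the second term, let $\Phi$ be $\Psi^<$ or $\Psi'$, and write
$1-p_1p_2=p_1q_2+q_1p_2+q_1q_2$. On the first two summands we use
\eqref{pbound}. On the third we use the inequality
$|w_{12}|\le C_s\|w\|_s(1-\Delta_1)$, valid for every $s>1$ by H\"older's and
Sobolev's inequalities. Together with \eqref{count} and Lemma~\ref{energy},
this gives
\begin{align*}
\big\||w_{12}|^{1/2}(1-p_1p_2)\Phi\big\|^2
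&\le C\|q_1\Phi\|^2+C_s\|w\|_s\big\|q_2(1-\Delta_1)^{1/2}q_1\Phi\big\|^2\\
&\le C_sN^{2\beta(1-1/s)}\,\frac{M+2}{N}\,\|\Psi\|_*^2
\le C_sN^{2\beta(1-1/s)}\sqrt\sigma .
\end{align*}
Since $\sigma\le CN^{-\delta}$, this is $o(1)$ for a fixed $s$ close to $1$.
Moreover $\||w_{12}|^{1/2}p_1p_2\|_{\rm op}\le C$. Up to an error $o(1)$, we
may therefore replace $w_{12}$ in the second term of \eqref{split} by
$p_1p_2w_{12}p_1p_2=\langle\rho,w*\rho\rangle\,p_1p_2$. This operator commutes
with $\cN$, so $\Psi'$ drops out. By \eqref{rest} and
$\|p_1p_2\Psi^<\|=1-o(1)$,
\begin{equation}\label{low}
\Re\langle\Psi^<,w_{12}(\Psi^<+2\Psi')\rangle
=\langle\rho,w*\rho\rangle\|p_1p_2\Psi^<\|^2+o(1)=a\|\rho\|^2+o(1).
\end{equation}

Inserting \eqref{one}--\eqref{low} into \eqref{total} yields
$E-(1-\theta)E\le o(1)$. Hence $E=o(1)$, which proves part (b). \qed

\section{Appendix}

\subsection{A power rate for small energy variance}

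We combine Lemma~\ref{main} with the variance argument of \cite{LP,JP}. We
assume here that $\langle\phi_t,h\phi_t\rangle\le C$. In the setting of
\cite{JP} this holds because the NLS energy is finite initially and changes at
a rate of at most $\|\dot A_t\|_\infty$.

\begin{proposition}
Under the assumptions of Theorem~\ref{theo} (a), and if
$\langle\phi_t,h\phi_t\rangle\le C$, then
\[
\sup_{t\in[0,T]}\Tr\big|\gamma^{(1)}_{\Psi_t}
-|\phi_t\rangle\langle\phi_t|\big|
\le C\big(\sigma+\Var(\Psi_0)\big)^{1/2}.
\]
\end{proposition}

\begin{proof}
Define
\begin{gather*}
e_t=\frac1N\langle\Psi_0,H_0\Psi_0\rangle
+\int_0^t\langle\phi_s,\dot A_s\phi_s\rangle\,ds,\\
\alpha(t)=\|q_1\Psi_t\|^2,\qquad v(t)=\|(H_t/N-e_t)\Psi_t\| .
\end{gather*}
Then $e_t\le C$, $\alpha(0)\le\sigma$ and $v(0)^2=\Var(\Psi_0)$.
Lemmas~\ref{deriv} and~\ref{main} with $f(k)=k/N$, followed by \eqref{count},
symmetry and Lemma~\ref{energy}, give
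\[
\dot\alpha\le C\sum_k\Big(\frac kN+\sigma\Big)\|\Psi^{(k)}\|_*^2
\le C\big(\alpha+\sigma+\|q_2\nabla_1q_1\Psi\|^2\big)
\le C\big(\alpha+\sigma+\|\nabla_2q_1\Psi\|^2\big).
\]
We apply \eqref{stab} to $q_1\Psi$,\footnote{If \eqref{stab} is known only for
symmetric functions, it extends to all functions. Replacing a function by the
root mean square of its permutations preserves the norm and the potential
energy, and does not increase the kinetic energy.} and obtain
\[
\theta(N-1)\|\nabla_2q_1\Psi\|^2
\le\langle q_1\Psi,H_t\Psi\rangle-\langle q_1\Psi,H_tp_1\Psi\rangle+CN\alpha .
\]
The real part of the first term on the right is at most
$N\sqrt\alpha\,v+CN\alpha$. Next,
$q_1H_tp_1=q_1(h_1+a\rho(x_1)+F(x_1))p_1$. So the second term is $O(1)$, by
$\langle\phi,h\phi\rangle\le C$, Lemma~\ref{energy}, Lemma~\ref{main} and
\eqref{sum}. Hence
\begin{equation}\label{gron1}
\dot\alpha\le C(\alpha+v^2+\sigma).
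\end{equation}

To bound $v$, put $b=\dot A_s-\langle\phi_s,\dot A_s\phi_s\rangle$. By
\eqref{law},
\[
v(t)\le v(0)+\int_0^t\Big\|\frac1N\sum_jb_j\Psi_s\Big\|\,ds .
\]
Since $pbp=0$, we have $b=bq+qbp$. The triangle inequality gives
$\|N^{-1}\sum_jb_jq_j\Psi\|\le C\sqrt\alpha$. Expanding the square gives
\[
\Big\|\frac1N\sum_jq_jb_jp_j\Psi\Big\|^2
\le\frac CN+\big|\langle q_1b_1p_1q_2\Psi,\,q_2b_2p_2q_1\Psi\rangle\big|
\le C(\sigma+\alpha).
\]
Thus $v(t)^2\le2v(0)^2+C\int_0^t(\alpha(s)+\sigma)\,ds$. Together with
\eqref{gron1} and Gr\"onwall's lemma, this gives
$\alpha(t)+v(t)^2\le C(\sigma+\Var(\Psi_0))$. The claim follows from
Lemma~\ref{equiv}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} I. Anapolitanos and M. Hott, \emph{A simple proof of convergence
to the Hartree dynamics in Sobolev trace norms}, J. Math. Phys. 57, 122108
(2016).

\bibitem{BDN} L. Bo{\ss}mann, C. Dietze and P. T. Nam, \emph{Focusing dynamics
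of 2D Bose gases in the instability regime}, arXiv:2307.00956.

\bibitem{CH} X. Chen and J. Holmer, \emph{The rigorous derivation of the 2D
cubic focusing NLS from quantum many-body evolution}, arXiv:1508.07675.

\bibitem{CD} G. Crippa and C. De Lellis, \emph{Estimates and regularity
results for the DiPerna--Lions flow}, J. Reine Angew. Math. 616, 15--46
(2008).

\bibitem{JLP} M. Jeblick, N. Leopold and P. Pickl, \emph{Derivation of the
time dependent Gross--Pitaevskii equation in two dimensions},
arXiv:1608.05326.

\bibitem{JP} M. Jeblick and P. Pickl, \emph{Derivation of the time dependent
two dimensional focusing NLS equation}, J. Stat. Phys. 172 (2018);
arXiv:1707.06523.

\bibitem{JV} L. Junge and F. L. A. Visconti, \emph{Derivation of Hartree
theory for two-dimensional attractive Bose gases in almost Gross--Pitaevskii
regime}, arXiv:2410.23150.

\bibitem{KSS} K. Kirkpatrick, B. Schlein and G. Staffilani, \emph{Derivation
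of the two-dimensional nonlinear Schr\"odinger equation from many body quantum
dynamics}, Amer. J. Math. 133, 91--130 (2011).

\bibitem{KP} A. Knowles and P. Pickl, \emph{Mean-field dynamics: singular
potentials and rate of convergence}, Comm. Math. Phys. 298 (2010).

\bibitem{LP} N. Leopold and P. Pickl, \emph{Derivation of the
Maxwell--Schr\"odinger equations from the Pauli--Fierz Hamiltonian},
arXiv:1609.01545.

\bibitem{LNR} M. Lewin, P. T. Nam and N. Rougerie, \emph{A note on 2D focusing
many-boson systems}, Proc. Amer. Math. Soc. 145 (2017).

\bibitem{LNSS} M. Lewin, P. T. Nam, S. Serfaty and J. P. Solovej,
\emph{Bogoliubov spectrum of interacting Bose gases}, Comm. Pure Appl. Math.
68 (2015).

\bibitem{MPP} D. Mitrouskas, S. Petrat and P. Pickl, \emph{Bogoliubov
corrections and trace norm convergence for the Hartree dynamics},
arXiv:1609.06264.

\bibitem{NN} P. T. Nam and M. Napi\'orkowski, \emph{Norm approximation for
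many-body quantum dynamics: focusing case in low dimensions},
arXiv:1710.09684.

\bibitem{NR} P. T. Nam and N. Rougerie, \emph{Improved stability for 2D
attractive Bose gases}, arXiv:1909.08902.

\bibitem{P1} P. Pickl, \emph{A simple derivation of mean field limits for
quantum systems}, Lett. Math. Phys. 97, 151--164 (2011).

\bibitem{P2} P. Pickl, \emph{Derivation of the time dependent
Gross--Pitaevskii equation without positivity condition on the interaction},
J. Stat. Phys. 140, 76--89 (2010).

\bibitem{R} L. Reichmann, \emph{Dynamics of two-dimensional Bose gases in the
focusing case}, arXiv:2610.33212.

\bibitem{S} S. Serfaty, \emph{Mean field limit for Coulomb-type flows} (with
an appendix by M. Duerinckx and S. Serfaty), Duke Math. J. 169 (2020).

\end{thebibliography}

\end{document}
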